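\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}

\newcommand{\nb}{\nabla}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\begin{center}
{\Large\bf Instantons and parallel torsion on almost Calabi-Yau\\[5pt]
with torsion 6-manifolds: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Ivanov and Ugarte proved that the torsion connection of an almost Calabi-Yau with torsion (ACYT) 6-manifold is an $SU(3)$-instanton exactly when its torsion is parallel. They assume either that the Lee form is parallel and the Nijenhuis tensor has constant norm, or that the manifold is compact and the Lee form is co-closed. We derive both results from one curvature identity and one Bochner formula. The proof needs no assumption on the Nijenhuis tensor in the first case and none on the Lee form in the second. The compact argument also applies to Hermitian manifolds of any dimension.

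\medskip
\noindent Keywords: skew-symmetric torsion, $SU(3)$-instanton, parallel torsion, Bochner formula

\medskip
\noindent AMS MSC2020: 53C55, 53C07, 53C29
\end{abstract}

\tableofcontents

\section{Introduction}

A supersymmetric background of the heterotic string carries a metric connection whose torsion is a 3-form and whose holonomy is reduced \cite{Str,Hull}. On a Hermitian manifold the relevant connection is that of Strominger and Bismut \cite{Str,Bis}. More generally, let $(M,g,J)$ be an almost Hermitian manifold whose Nijenhuis tensor $N$ is a 3-form, a so-called $G_1$ manifold. Then exactly one connection $\nb$ with skew-symmetric torsion $T$ preserves $g$ and $J$ \cite[Theorem~10.1]{FI}. It is called the \emph{torsion connection}. When $\nb$ also preserves a complex volume form $\Psi$, the manifold is \emph{almost Calabi-Yau with torsion} (ACYT), and it is CYT if moreover $N=0$.

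A solution of the Hull-Strominger system satisfies the equations of motion when the connection used on the tangent bundle is an instanton \cite{I1}. In the compact examples of \cite{FIUV,OUV} the connection $\nb$ itself has this property. Every ACYT space with $\nb T=0$ has an instanton torsion connection, because the curvature is then symmetric in its two pairs of arguments \cite{I}.

Ivanov and Ugarte \cite{IU} obtained the converse in dimension six, under hypotheses on $N$ and on the Lee form $\theta$. Analogues for $G_2$ and $Spin(7)$ structures are given in \cite{IPU}. For compact ACYT 8-manifolds with $\nb N=0$, Ivanov \cite{I8} showed that the instanton condition forces $\nb\theta=0$, and that it forces $\nb T=0$ if in addition $Ric=0$ or $dT=0$. Hermitian manifolds with $\nb T=0$ were characterized through their curvature by Zhao and Zheng \cite{ZZ}.

The aim of this note is a short, self-contained proof of the two converse theorems of \cite{IU}. The first statement is \cite[Theorem~1.1]{IU} without the assumption that $\|N\|$ is constant.

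\begin{thrm}\label{main}
Suppose that the Lee form of an ACYT 6-manifold satisfies $\nb\theta=0$. Then $\nb$ is an $SU(3)$-instanton exactly when $\nb T=0$.
\end{thrm}

Taking $\theta=0$ we recover \cite[Corollary~1.2]{IU}.

\begin{cor}\label{bal}
For a balanced ACYT 6-manifold, compact or not, the $SU(3)$-instanton condition on $\nb$ is equivalent to $\nb T=0$.
\end{cor}

The second statement is \cite[Theorem~1.3]{IU} without the assumption $\delta\theta=0$.

\begin{thrm}\label{mainc}
On every compact ACYT 6-manifold, $\nb$ is an $SU(3)$-instanton exactly when $\nb T=0$.
\end{thrm}

Its proof also gives the following, where $\rho$ denotes the Ricci form of $\nb$.

\begin{cor}\label{alld}
Let $M$ be a compact $G_1$ manifold of dimension $2n$ with $\nb N=0$, for instance a compact Hermitian manifold. Then $\nb$ is an $SU(n)$-instanton exactly when $\nb T=0$ and $\rho=0$.
\end{cor}

The idea is to apply the Bochner technique to the components $T^{3,0}$ and $T^{2,1}$ of the torsion. For an instanton, a tensor annihilated by the $(1,0)$-part of $\nb$ is parallel as soon as $M$ is compact or the tensor has constant norm. A comparison of types shows that $T^{3,0}$ is annihilated in this way, and that so is $T^{2,1}$ once $T^{3,0}$ is parallel. This already settles the compact case. When $\nb\theta=0$, one trace and one commutator take the place of compactness.

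The argument in \cite{IU} passes through a formula for $\delta T$, the types of $d\theta$, $\nb\theta$ and $\theta\lrcorner T$, two expressions for the Ricci tensor, contraction identities for $\Psi$, earlier theorems on $N$, and a separate Bochner formula for $\theta$. None of these is needed here. We use only the relation between the curvatures of $\nb$ and of the Levi-Civita connection, the Ricci identity and, in the compact case, the maximum principle.

Several ingredients are borrowed, and all of them are proved below. For $\nb\theta=0$, the plan of showing first that $d^\nb T=0$ and then that the torsion has constant norm comes from \cite{IU}, and the commutator in Step~2 of Section~\ref{sloc} is that of \cite[Lemma~5.7]{IU}. Lemma~\ref{boch} is the classical vanishing argument of Bochner and Kobayashi-Wu \cite{KW}, written for $\nb$. For $N=0$, formula \eqref{key} can also be read off from the curvature identities in \cite[Section~2]{ZZ}.

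\begin{conv}
Manifolds are connected and have no boundary. Tensors are extended complex multilinearly, and vectors are identified with 1-forms by $g$. The index $a$ refers to a real orthonormal frame $e_1,\dots,e_{2n}$. Greek indices refer to a frame $E_1,\dots,E_n$ of $T^{1,0}M$ with $g(E_\alpha,\bar E_\beta)=\delta_{\alpha\beta}$, and barred ones to its conjugate. Each of $i,j,k,l$ stands for an arbitrary barred or unbarred index. A repeated $a$ or a repeated Greek letter is summed. Symbols such as $\nb_iT_{jkl}$ and $\nb_i\nb_jT$ denote components of the tensors $\nb T$ and $\nb^2T$.
\end{conv}

\section{Preliminaries}

\subsection{Curvature of a metric connection with torsion 3-form}

Let $\nb=\nb^g+\frac12T$, where $\nb^g$ is the Levi-Civita connection and $T$ is a 3-form. We put $R(X,Y)=[\nb_X,\nb_Y]-\nb_{[X,Y]}$ and $R(X,Y,Z,V)=g(R(X,Y)Z,V)$. For a tensor field $s$ the Ricci identity is
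\begin{equation}\label{ricci}
\nb^2_{X,Y}s-\nb^2_{Y,X}s=R(X,Y)s-\nb_{T(X,Y)}s .
\end{equation}
Define the tensor $K$ and the 4-form $B=d^\nb T$ by
\begin{equation}\label{defB}
\begin{split}
K_{ijkl}&=\nb_iT_{jkl}-\nb_jT_{ikl},\\
B_{ijkl}&=\nb_iT_{jkl}+\nb_jT_{kil}+\nb_kT_{ijl}-\nb_lT_{ijk}=K_{ijkl}+K_{klij}.
\end{split}
\end{equation}
Inserting $\nb^g=\nb-\frac12T$ into the definition of the curvature gives the standard formula (see \cite{FI,I})
\begin{multline*}
(R-\tfrac12K)(X,Y,Z,V)=R^g(X,Y,Z,V)+\tfrac12g(T(X,Y),T(Z,V))\\
+\tfrac14g(T(Y,Z),T(X,V))+\tfrac14g(T(Z,X),T(Y,V)).
\end{multline*}
Each term on the right is unchanged when the pairs $(X,Y)$ and $(Z,V)$ are exchanged. Hence $K_{ijkl}-K_{klij}=2(R_{ijkl}-R_{klij})$, which is \cite[(3.38)]{I}. Adding \eqref{defB}, we obtain the curvature identity on which the proofs rest:
\begin{equation}\label{basic}
\nb_iT_{jkl}-\nb_jT_{ikl}=\tfrac12B_{ijkl}+R_{ijkl}-R_{klij}.
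\end{equation}

\subsection{The torsion connection of a $G_1$ manifold}

From now on $\nb J=0$. Then $\nb$ preserves the decomposition of forms into types, and
\begin{equation}\label{un}
R_{ij\alpha\beta}=0 .
\end{equation}
The real form $T$ is the sum of $T^{3,0}$, $T^{2,1}$ and their conjugates, and $N=4(T^{3,0}+T^{0,3})$ \cite{FI}. The Ricci form is $\rho(X,Y)=\frac12R(X,Y,e_a,Je_a)$, and the Lee form is $\theta(X)=-\frac12T(JX,e_a,Je_a)$. Every 2-form $\omega$ satisfies $\omega_{\sigma\bar\sigma}=\frac{\ii}2\,\omega(e_a,Je_a)$. Thus
\begin{equation}\label{lee}
T(e_a,Je_a)=-2J\theta,\qquad T(X,E_\sigma,\bar E_\sigma)=\ii\,\theta(JX).
\end{equation}

\section{$SU(3)$-structures}

On an ACYT manifold $\nb\Psi=0$, so $\rho=0$, that is,
\begin{equation}\label{su}
R_{ij\sigma\bar\sigma}=0 .
\end{equation}
The form $\Psi$ plays no other role. We shall need the following case of the Lefschetz isomorphism.

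\begin{lemma}\label{lef}
In dimension six, a 4-form $A$ with $A_{ij\sigma\bar\sigma}=0$ for all $i,j$ is zero.
\end{lemma}

\begin{proof}
The six indices form three conjugate pairs, so four distinct indices contain one or two complete pairs. If they contain only one, the other two indices $i,j$ come one from each of the remaining pairs. The component in question is then, up to sign, the only term of the sum $A_{ij\sigma\bar\sigma}$ without a repeated index, so it vanishes. There remain $A_{1\bar12\bar2}$, $A_{2\bar23\bar3}$ and $A_{3\bar31\bar1}$. Taking $(i,j)=(1,\bar1),(2,\bar2),(3,\bar3)$ shows that any two of them have sum zero, so they vanish too.
\end{proof}

\section{The instanton condition}

The connection $\nb$ is an \emph{$SU(n)$-instanton} if $R(JX,JY)=R(X,Y)$ and $R(e_a,Je_a)=0$, or equivalently if
\begin{equation}\label{inst}
R_{\alpha\beta kl}=0,\qquad R_{\sigma\bar\sigma kl}=0 .
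\end{equation}
If $\nb T=0$, then \eqref{basic} gives $R_{ijkl}=R_{klij}$, and \eqref{inst} follows from \eqref{un} and \eqref{su}. This proves one implication in Theorems~\ref{main} and~\ref{mainc}. For the other we use two lemmas, valid on any $G_1$ manifold.

\subsection{Derivatives of the torsion}

\begin{lemma}\label{type}
If $\nb$ is an instanton, then
\begin{gather}
\nb_\alpha T_{\beta kl}-\nb_\beta T_{\alpha kl}=\tfrac12B_{\alpha\beta kl},\label{cod}\\
\nb_\alpha T_{\beta\gamma l}=-\nb_lT_{\alpha\beta\gamma}=\tfrac14B_{\alpha\beta\gamma l}.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
For $(i,j)=(\alpha,\beta)$ both curvature terms in \eqref{basic} vanish, by \eqref{inst} and \eqref{un}. This is \eqref{cod}.

Take $k=\gamma$ in \eqref{cod} and permute $\alpha,\beta,\gamma$ cyclically. Any two of the three numbers
\[
\nb_\alpha T_{\beta\gamma l},\qquad \nb_\beta T_{\gamma\alpha l},\qquad \nb_\gamma T_{\alpha\beta l}
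\]
then have sum $\frac12B_{\alpha\beta\gamma l}$, so each equals $\frac14B_{\alpha\beta\gamma l}$. Now \eqref{defB} reads $B_{\alpha\beta\gamma l}=\frac34B_{\alpha\beta\gamma l}-\nb_lT_{\alpha\beta\gamma}$, which completes \eqref{key}.
\end{proof}

\subsection{A Bochner formula}

\begin{lemma}\label{boch}
Let $\nb$ be an instanton, and let $s$ be a complex tensor field with $\nb_\alpha s=0$ for all $\alpha$. If the Hermitian norm $\|s\|$ is constant, or if $M$ is compact, then $\nb s=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\nb_{JY}s=-\ii\,\nb_Ys$. Since $\nb J=0$, also $\nb^2_{X,JY}s=-\ii\,\nb^2_{X,Y}s$. Put $X=e_a$, $Y=Je_a$ in \eqref{ricci} and sum over $a$. Passing to the frame $Je_a$ shows that $\nb^2_{Je_a,e_a}s=-\nb^2_{e_a,Je_a}s$. With $R(e_a,Je_a)=0$ and \eqref{lee} we get
\[
-2\ii\,\nb^2_{e_a,e_a}s=2\nb_{J\theta}s=-2\ii\,\nb_\theta s .
\]
So $\nb^2_{e_a,e_a}s=\nb_\theta s$, and the function $f=\|s\|^2$ satisfies
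\begin{equation}\label{bf}
\nb^2_{e_a,e_a}f-df(\theta)=2\|\nb s\|^2\ge0 .
\end{equation}
If $f$ is constant, this gives $\nb s=0$. If $M$ is compact, $f$ attains its maximum. The operator on the left of \eqref{bf} is elliptic with no term of order zero, so $f$ is constant by Hopf's strong maximum principle \cite[Theorem~3.5]{GT}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sloc}

Assume that $\nb$ is an instanton and $\nb\theta=0$. By \eqref{lee},
\begin{equation}\label{tr}
\nb_iT_{j\sigma\bar\sigma}=0 .
\end{equation}

\emph{Step 1: $B=0$.} Put $(k,l)=(\sigma,\bar\sigma)$ in \eqref{basic} and sum. The left side vanishes by \eqref{tr}, and the curvature terms vanish by \eqref{su} and \eqref{inst}. Hence $B_{ij\sigma\bar\sigma}=0$, and $B=0$ by Lemma~\ref{lef}. Lemma~\ref{type} becomes
\begin{equation}\label{sym}
\nb T^{3,0}=0,\qquad \nb_\alpha T^{2,1}=0,\qquad \nb_\alpha T_{\beta kl}=\nb_\beta T_{\alpha kl}.
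\end{equation}

\emph{Step 2: $\|T^{2,1}\|$ is constant.} By \eqref{sym} and \eqref{tr},
\[
\nb_\beta T_{\gamma\bar\alpha\bar\beta}=\nb_\gamma T_{\beta\bar\alpha\bar\beta}=0 .
\]
Differentiating and contracting gives $\nb_\alpha\nb_\beta T_{\gamma\bar\alpha\bar\beta}=0$. Since $T$ is skew-symmetric, also $\nb_\beta\nb_\alpha T_{\gamma\bar\alpha\bar\beta}=0$. As $R(E_\alpha,E_\beta)=0$, the Ricci identity \eqref{ricci} leaves
\[
0=T_{\alpha\beta\bar\sigma}\nb_\sigma T_{\gamma\bar\alpha\bar\beta}
+T_{\alpha\beta\sigma}\nb_{\bar\sigma}T_{\gamma\bar\alpha\bar\beta}.
\]
The last term is zero by the conjugate of the second equation in \eqref{sym}. Using the third equation in \eqref{sym} and then the second, we find
\[
0=T_{\alpha\beta\bar\sigma}\nb_\gamma T_{\sigma\bar\alpha\bar\beta}
=\nb_\gamma\big(T_{\alpha\beta\bar\sigma}T_{\bar\alpha\bar\beta\sigma}\big).
\]
The function in brackets is real, so it is constant. It is a fixed positive multiple of $\|T^{2,1}\|^2$.

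Lemma~\ref{boch} now gives $\nb T^{2,1}=0$. Together with $\nb T^{3,0}=0$ this means $\nb T=0$. \qed

\subsection{Proof of Theorem~\ref{mainc} and Corollary~\ref{alld}}

Let $M$ be compact of dimension six, and let $\nb$ be an instanton. There are only three unbarred indices, so $B_{\alpha\beta\gamma\delta}=0$. Then \eqref{key} with $l=\delta$ gives $\nb_\delta T^{3,0}=0$, and Lemma~\ref{boch} yields $\nb T^{3,0}=0$.

Next, \eqref{key} with $l=\bar\delta$ gives
\[
\nb_\alpha T_{\beta\gamma\bar\delta}=-\nb_{\bar\delta}T_{\alpha\beta\gamma}=0 .
\]
Thus $\nb_\alpha T^{2,1}=0$, and Lemma~\ref{boch} yields $\nb T^{2,1}=0$. Hence $\nb T=0$, which proves Theorem~\ref{mainc}.

This argument did not use \eqref{su}. The dimension served only to obtain $\nb T^{3,0}=0$, that is, $\nb N=0$. So in the setting of Corollary~\ref{alld} an instanton has $\nb T=0$. Finally, when $\nb T=0$ we have $R_{ijkl}=R_{klij}$, so by \eqref{un} the condition \eqref{inst} is equivalent to $\rho=0$. \qed

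\section{An example}

Compact examples to which the theorems apply are collected in \cite[Section~6]{IU}. We show that compactness cannot be weakened to completeness in Theorem~\ref{mainc}, and that the hypothesis $\nb\theta=0$ cannot be omitted from Theorem~\ref{main}. The connection below is the basic instanton of \cite{BPST}, in the quaternionic notation of \cite{At}. The link between such instantons and torsion connections of conformally flat metrics is familiar from \cite{CHS}.

Let $x$ be the coordinate on the quaternions $\mathbb H$, and let $u=1+|x|^2$. The metric $g=|dx|^2/u$ is complete, and $\varepsilon=u^{-1/2}dx$ is an orthonormal coframe. In this coframe let $\nb=d+A$, where
\[
A=\frac{x\,d\bar x-dx\,\bar x}{2u}
\]
acts by left multiplication. Then $\nb$ preserves $g$ and the three complex structures given by right multiplication by the imaginary units. Its holonomy therefore lies in $SU(2)$. Using $du=x\,d\bar x+dx\,\bar x$, one finds for the torsion and the curvature
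\[
d\varepsilon+A\wedge\varepsilon=-u^{-3/2}\,dx\,\bar x\wedge dx,\qquad
dA+A\wedge A=u^{-2}\,dx\wedge d\bar x .
\]
The first formula gives $T(X,Y,Z)=-u^{-2}\langle X\bar xY-Y\bar xX,Z\rangle$. This vanishes for $Z=X$, so $T$ is a 3-form. It is zero at $x=0$ and non-zero at $x=1$, so it is not parallel.

The curvature 2-form is invariant under all three complex structures. Fix one of them as $J$. Invariance under $J$ gives type $(1,1)$, and invariance under a second one, which anticommutes with $J$, gives $R(e_a,Je_a)=0$. The product of $(\mathbb H,g,J)$ with the flat plane $\mathbb C$ is thus a complete CYT 6-manifold whose torsion connection is an $SU(3)$-instanton with $\nb T\ne0$.

\end{document}
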